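\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{property}[theorem]{Property}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cp}{\mathbin{\square}}

\begin{document}
\title{An Evans-type theorem for Cartesian powers of\\ complete bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract.}
Casselgren, Markstr\"om and Pham conjectured that every proper coloring of at most $nd-1$ edges of the $d$th Cartesian power of $K_{n,n}$ extends to a proper $nd$-edge coloring. The case $d=1$ is Evans' conjecture on partial Latin squares. We prove their conjecture for all but finitely many pairs $(n,d)$. For $d\geq 2$ and large $nd$ we show more: a precoloring of at most $3nd/2-O(1)$ edges is extendable whenever it can be completed at each single vertex. We also obtain the corresponding sharp Evans-type result for powers of complete graphs of even order.

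\section{Introduction}

Let $\Gamma$ be an $m$-regular graph. A {\em precoloring} of $\Gamma$ is a proper coloring of some of its edges with colors from $\{1,\dots,m\}$. It is {\em extendable} if it is the restriction of a proper $m$-edge coloring of $\Gamma$. Precolorings of $K_{n,n}$ correspond to partial Latin squares, and Evans \cite{Evans} conjectured that every precoloring of at most $n-1$ edges of $K_{n,n}$ is extendable. This was proved for large $n$ by H\"aggkvist \cite{Haggkvist}, and then for all $n$ by Smetaniuk \cite{Smetaniuk} and by Andersen and Hilton \cite{AH1}.

The {\em Cartesian product} $G\cp H$ has vertex set $V(G)\times V(H)$. Two vertices are adjacent if they agree in one coordinate and are adjacent in the other. We write $G^d$ for the product of $d$ copies of $G$. Casselgren, Markstr\"om and Pham proved an analogue of Evans' conjecture for hypercubes, and proposed the following common generalization \cite[Conjecture 5.1]{CMP}.

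\begin{conjecture}\label{conj}
For all positive integers $n$ and $d$, every precoloring of at most $nd-1$ edges of $(K_{n,n})^d$ is extendable.
\end{conjecture}

The bound cannot be raised: color all but one of the edges at some vertex, and use the remaining color at the other end of the uncolored edge. Besides the case $d=1$, the conjecture is known for $n\leq 2$, where the graph is a hypercube \cite{CMP}. Later work has treated products of various graphs with $K_2$, including $K_{n,n}\cp K_2$ \cite{CPF}, powers of cycles and paths \cite{CGP}, and products of triangle-free regular graphs with trees and even cycles \cite{BG}. To our knowledge, no case of Conjecture \ref{conj} with $d\geq 2$ and $n\geq 3$ has been settled before. We settle all but finitely many of them.

\begin{theorem}\label{main}
There is a constant $m_0$ such that Conjecture \ref{conj} holds whenever $nd\geq m_0$.
\end{theorem}

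The constant that comes out of the proof is very large, and the pairs with $d\geq2$, $n\geq 3$ and $nd<m_0$ remain open.

Theorem \ref{main} follows from a characterization that reaches well beyond $nd-1$ edges. We say that a precoloring is {\em extendable at} a set $U$ of vertices if it is the restriction of a precoloring in which all edges incident with $U$ are colored. For a single vertex this is a bipartite matching problem, so it is decided by Hall's theorem.

\begin{theorem}\label{bip}
There are constants $c_0$ and $m_0$ with the following property. Let
$$\Gamma=K_{n_1,n_1}\cp\cdots\cp K_{n_d,n_d},$$
where $m=n_1+\dots+n_d\geq m_0$ and $n_i\leq m/2$ for all $i$. Then a precoloring of at most $3m/2-c_0$ edges of $\Gamma$ is extendable if and only if it is extendable at every single vertex.
\end{theorem}

For $K_{n,n}\cp K_{n,n}$ this is best possible up to the value of $c_0$. Indeed, let $n\geq 3$, $d\geq2$ and $m=nd$, and let $u,v$ be two vertices of $(K_{n,n})^d$ with $n$ common neighbors $w_1,\dots,w_n$. At each of $u$ and $v$, put the colors $1,\dots,m-n$ on the edges to the other neighbors. Give color $m$ to $n-1$ parallel edges at $w_2,\dots,w_n$ that belong to another factor. This precoloring of $(2d-1)n-1$ edges is easily seen to be extendable at every single vertex. It is not extendable, since both $uw_1$ and $vw_1$ would need color $m$.

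\begin{problem}
For $(K_{n,n})^d$ with $n,d\geq 3$, can the bound in Theorem \ref{bip} be replaced by $(2d-1)n-O(1)$?
\end{problem}

Andersen and Hilton \cite{AH2} studied the analogue of Evans' conjecture for complete graphs. Our method applies to powers of these graphs as well.

\begin{theorem}\label{ham}
There is a constant $m_0$ such that if $d\geq 2$ and $nd\geq m_0$, then every precoloring of at most $nd-1$ edges of $(K_{2n})^d$ is extendable. This is false with $nd$ in place of $nd-1$.
\end{theorem}

All three theorems rest on one general statement. In a proper $r$-edge coloring of an $r$-regular graph, each color $c$ defines an involution $v\mapsto v^c$, where $v^c$ is joined to $v$ by the edge of color $c$. We call the coloring a {\em mirror coloring} if all these involutions are automorphisms of the graph. Every proper $n$-edge coloring of $K_{n,n}$ is a mirror coloring, and so is every proper $(2n-1)$-edge coloring of $K_{2n}$. Mirror colorings of $G$ and $H$ with disjoint sets of colors combine to a mirror coloring of $G\cp H$.

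\begin{theorem}\label{local}
For all $\delta,C>0$ there are $K$ and $m_0$ with the following property. Let $G$ and $H$ be regular graphs that have mirror colorings. Suppose that their degrees have sum $m\geq m_0$ and are both at least $\delta m$. Then a precoloring of at most $Cm$ edges of $G\cp H$ is extendable if and only if it is extendable at every set of at most $K$ vertices.
\end{theorem}

Section 2 develops local recoloring operations for products of mirror colorings. The four theorems are proved in Section 3.

\section{Definitions and properties of mirror colorings}

Throughout this section $\Gamma=G\cp H$, where $G$ and $H$ have mirror colorings with color sets $A$ and $B$. These sets partition $\{1,\dots,m\}$, and $|A|,|B|\geq\delta m$. The combined mirror coloring $\sigma$ of $\Gamma$ is called {\em standard}. The notation $v^c$ always refers to $\sigma$, and $v^{ab}$ means $(v^a)^b$.

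By a {\em coloring} we mean a proper $m$-edge coloring of $\Gamma$. The {\em $\alpha$-edge} at a vertex is the unique edge there whose current color is $\alpha$. A {\em swap} on a $2$-colored cycle interchanges its two colors, and so produces a new coloring.

The copies of $G$ and $H$ in $\Gamma$ are called {\em $G$-layers} and {\em $H$-layers}. Every vertex lies in one layer of each kind, and two layers of different kinds share exactly one vertex. Every edge {\em meets}, that is, has an end in, exactly three layers. The following is immediate from the definitions.

\begin{property}
If $a\in A$ and $b\in B$, then $v^{ab}=v^{ba}$. The vertices $v^a$, $a\in A$, lie in the $G$-layer of $v$ and in distinct $H$-layers. The vertices $v^b$, $b\in B$, lie in the $H$-layer of $v$ and in distinct $G$-layers. The $|A||B|$ vertices $v^{ab}$ are distinct.
\end{property}

Put $\epsilon=\delta/1000$. We fix a constant $D$ and a set $R$ of at most $Dm$ edges. Constants in the $O$-notation may depend on $\delta$ and $D$, and $m$ is assumed to be large in terms of all these constants.

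\begin{definition}
A layer is {\em heavy} if it meets more than $\epsilon m$ edges of $R$, and {\em light} otherwise. A vertex is {\em free} if both its layers are light, {\em good} if at least one of them is light, and {\em bad} if it is not good.

A set $M$ of edges is {\em admissible} for a coloring $f$ if $R\subseteq M$, $|M\setminus R|=O(1)$, and $f$ agrees with $\sigma$ outside $M$. Given $M$, a vertex is {\em clean} if it is incident with no edge of $M$. An edge is {\em available} if it is not in $M$ and both its ends are good.
\end{definition}

Statements about admissible sets are meant to hold for every fixed bound on $|M\setminus R|$. In the proofs below, each edge is added to $M$ as soon as it has been recolored, so that $M$ stays admissible. The set $R$ is not updated, and hence the free, good and bad vertices stay the same.

\begin{property}\label{count}
Let $M$ be admissible.
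\begin{itemize}
\item[(a)] There are $O(1)$ heavy layers and $O(1)$ bad vertices.
\item[(b)] In a light layer, all but $O(1)$ vertices are free, and all but $3\epsilon m$ vertices are both clean and free.
\item[(c)] At a good vertex, all but $2\epsilon m$ edges are available.
\item[(d)] If $v$ is any vertex and $(a,b)\in A\times B$ is chosen uniformly at random, then $v^{ab}$ is clean and free with probability $1-O(1/m)$.
\end{itemize}
\end{property}

\begin{proof}
At most $3D/\epsilon$ layers are heavy, and this gives (a). A light layer meets at most $\epsilon m+O(1)$ edges of $M$, which together with (a) gives (b) and (c). For (d), there are only $O(m)$ vertices that are not clean. Moreover, only $O(1)$ values of $a$, and $O(1)$ values of $b$, put $v^{ab}$ in a heavy layer.
\end{proof}

We shall often use (a) in the following form: a vertex that depends injectively on a color is good for all but $O(1)$ choices of that color.

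We now give three recoloring lemmas, each of which uses the previous one. It is essential that the numerical bounds in them do not depend on $D$.

\begin{lemma}\label{paint}
Let $M$ be admissible for $f$, let $xy$ be an edge with free ends, and let $\alpha$ be a color. If $xy$, $xx^\alpha$ and $yy^\alpha$ are available, then by recoloring at most $30$ available edges we can obtain a coloring in which $xy$ has color $\alpha$.
\end{lemma}

\begin{proof}
Let $\beta=f(xy)=\sigma(xy)$. We may assume that $\beta\neq\alpha$ and, by symmetry, that $\beta\in A$.

It suffices to produce the following configuration of available edges. There are a path $x_1xyy_1$ and a color $b\in B$ such that this path and its image under $v\mapsto v^b$ are disjoint and both colored $\alpha,\beta,\alpha$. Moreover, the four edges $vv^b$ between the two paths have color $b$. Given such a configuration, we assign
\begin{itemize}
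\item color $\alpha$ to $xy$, $x^by^b$, $x_1x_1^b$ and $y_1y_1^b$,
\item color $\beta$ to $xx^b$ and $yy^b$, and
\item color $b$ to the four remaining edges of the two paths.
\end{itemize}
The set of colors at each vertex is unchanged, so the result is a coloring.

By Property \ref{count}, each requirement imposed below on a vertex or an edge rules out at most $3\epsilon m$ colors. Hence all the choices can be made.

Suppose first that $\alpha\in A$, and put $x_1=x^\alpha$ and $y_1=y^\alpha$. Choose $b\in B$ such that $x^b,y^b$ are clean and $x_1x_1^b,y_1y_1^b$ are available. Then all ten edges of the configuration are available and have their standard colors, as required.

Suppose next that $\alpha\in B$. Choose $a\in A\setminus\{\beta\}$ such that $x_1=x^a$ and $y_1=y^a$ are clean and free, and such that $x^\alpha x_1^\alpha$ and $y^\alpha y_1^\alpha$ are available. Then choose $b\in B\setminus\{\alpha\}$ such that
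$$x^b,\ y^b,\ x_1^b,\ y_1^b,\ x^{b\alpha},\ y^{b\alpha}$$
are clean. The four cycles $v\,v^a\,v^{a\alpha}\,v^\alpha$, where $v\in\{x,y,x^b,y^b\}$, are vertex-disjoint. All their vertices lie in the light $H$-layers of $x,y,x_1,y_1$, and none of their edges is in $M$. Thus they consist of available edges and are colored with $a$ and $\alpha$. Swapping on all four gives the required configuration. In total at most $16+10$ edges are recolored.
\end{proof}

\begin{lemma}\label{recolor}
Let $M$ be admissible for $f$, let $xy$ be an edge with $f(xy)\neq\alpha$, and let $xx_1$ and $yy_1$ be the $\alpha$-edges at $x$ and $y$. If $x,y,x_1,y_1$ are good, then there is a coloring in which $xy$ has color $\alpha$ and which differs from $f$ only on $xy$, $xx_1$, $yy_1$ and at most $400$ available edges.
\end{lemma}

\begin{proof}
Add $xy$, $xx_1$ and $yy_1$ to $M$. We begin by describing an auxiliary operation.

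Let $e=uv\in M$ have good ends and current color $\kappa$. If the layer containing $e$ is light, let $S(e)\in\{A,B\}$ be the set of standard colors of that layer. Otherwise the other layers through $u$ and $v$ are both light, and we let $S(e)$ be the other one of $A$ and $B$. Call $c\in S(e)$ {\em suitable} for $e$ if $u^c,v^c$ are clean and free and $u^{c\kappa},v^{c\kappa}$ are good. By Property \ref{count}, all but $7\epsilon m$ colors in $S(e)$ are suitable.

If $c$ is suitable, then $uu^c$ and $vv^c$ are available and have color $c\neq\kappa$. Furthermore $u^cv^c$ is an edge, since $\sigma$ is a mirror coloring. We add $uu^c$ and $vv^c$ to $M$, give $u^cv^c$ color $\kappa$ by Lemma \ref{paint}, and swap on the cycle $u\,v\,v^c\,u^c$. We call this {\em pushing $e$ along $c$}. It gives $e$ color $c$ and gives $uu^c,vv^c$ color $\kappa$. Apart from $e$, it changes only available edges, and at most $33$ of them.

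Now choose
$$c_1\in S(xx_1),\quad c_2\in S(yy_1),\quad \gamma\in S(xy),\quad a\in A,\quad b\in B$$
independently and uniformly at random, and put $p=x^{c_1}$ and $q=y^{c_2}$. We attempt to push $xx_1$ along $c_1$, then $yy_1$ along $c_2$, and finally $xy$ along $\gamma$. Consider the walk
$$Z=p,\ p^a,\ p^{ab},\ x^{ab},\ y^{ab},\ q^{ab},\ q^a,\ q$$
and the following conditions.
\begin{itemize}
\item[(1)] Each of $c_1,c_2,\gamma$ is suitable when it is used. Just before the third push, $pp^\gamma$ and $qq^\gamma$ are available.
\item[(2)] After the three pushes, every inner vertex $z$ of $Z$ is clean and free, and $z^\alpha,z^\gamma$ are good.
\item[(3)] The eight vertices of $Z$ are distinct. No two of them are joined by an edge of standard color $\alpha$ or $\gamma$, except that $x^{ab}y^{ab}$ may have standard color $\alpha$.
\end{itemize}

Exposing the colors in the given order and using Property \ref{count}, we see that (1) fails with probability at most $25\epsilon/\delta$. Given (1), the vertices $p$ and $q$ are free, so (2) fails with probability at most $6\epsilon/\delta+O(1/m)$.

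When (1) holds, we can carry out the third push without changing $pp^\gamma$ and $qq^\gamma$. Indeed, $p,q,x,y$ are distinct and are not clean at that time, so neither of these two edges is incident with $x^\gamma$ or $y^\gamma$. Thus $\gamma$ remains suitable if we place both edges in $M$ for the duration of the push, and we do so.

Condition (3) depends only on $\sigma$ and the five random colors. Each of the first three vertices of $Z$ depends injectively on $c_1$, while the last five do not depend on $c_1$. Hence a pair with one vertex from each of these groups violates (3) with probability $O(1/m)$. The same argument with $c_2$ applies to the last three vertices and the first five. The first three vertices are distinct and span only two edges, of standard colors $a$ and $b$, and the same holds for the last three. Finally, $\sigma(x^{ab}y^{ab})$ does not depend on $\gamma$. So (3) fails with probability $O(1/m)$, and we may fix a choice for which (1)--(3) hold.

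The path $pxyq$ is now colored $\alpha,\gamma,\alpha$. We want the edges of $Z$ to have the colors $\gamma,\alpha,\gamma,\alpha,\gamma,\alpha,\gamma$, in this order. With an edge $uv$ of $Z$ whose intended color is $\kappa$, associate the set $\{uv,uu^\kappa,vv^\kappa\}$. These seven sets consist of available edges by (1) and (2), and they are pairwise disjoint by (3). We apply Lemma \ref{paint} to the seven edges in turn, each time placing the other six sets in $M$ for the duration of that step. A swap on the cycle formed by $pxyq$ and $Z$ then gives $xy$ color $\alpha$. The number of available edges that have been changed is at most $3\cdot33+7\cdot30+7\leq400$.
\end{proof}

In the next lemma the inner vertices of the path are allowed to be bad.

\begin{lemma}\label{close}
Let $M$ be admissible for $f$, and let $Q$ be a path of length $2$ or $3$ from $p$ to $q$ whose edges are colored with $\alpha$ and $\beta$. Let $e_p$ and $e_q$ be the edges at $p$ and $q$, respectively, that have color $\alpha$ or $\beta$ and are not in $Q$. If the ends of $e_p$ and $e_q$ are good, then there is a coloring in which $\alpha$ and $\beta$ are interchanged on $Q$, and which otherwise differs from $f$ only on $e_p$, $e_q$ and at most $3000$ available edges.
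\end{lemma}

\begin{proof}
Add $e_p$, $e_q$ and the edges of $Q$ to $M$, and choose $(a,b)\in A\times B$ uniformly at random. Put $p^*=p^a$ if the $G$-layer of $p$ is light, and $p^*=p^b$ otherwise. Define $q^*$ in the same way. Let $Z$ be the walk that starts with $p,p^*$, follows the image of $Q$ under $v\mapsto v^{ab}$, and ends with $q^*,q$.

By Property \ref{count}, with probability at least $1-6\epsilon/\delta-O(1/m)$, every inner vertex $z$ of $Z$ is clean and free, and $z^\alpha,z^\beta$ are good. The inner vertices are distinct with probability $1-O(1/m)$. To see this, note that each of $p^*,q^*$ depends on only one of $a,b$, while $v^{ab}$ depends injectively on the other. Also, $p^*\neq q^*$ if they are defined using the same color, and otherwise they are independent. We fix a choice with all these properties. Then $Q\cup Z$ is a cycle of even length.

We treat the at most seven edges of $Z$ one at a time. To each of them we give, by Lemma \ref{recolor}, the color that continues the alternating coloring of $Q$ around this cycle, unless it has that color already. Then we add it to $M$.

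We must check the edges that Lemma \ref{recolor} forces us to change. Suppose that an edge of $Z$ at the vertex $z$ is to receive color $\kappa$. The current $\kappa$-edge at $z$ is either the original one or an edge that has been recolored. In both cases it is $e_p$, $e_q$ or an edge that was available at the outset. In particular it has good ends, so the lemma applies. It is neither an edge of $Q$ nor a previously treated edge of $Z$, because the alternating coloring of the cycle is proper.

Finally we swap on $Q\cup Z$. At most $7\cdot403+7\leq 3000$ available edges have been changed.
\end{proof}

\section{Proofs of the main theorems}

We first prove Theorem \ref{local}, by correcting the standard coloring one edge at a time. Repairing a highly structured coloring by small swaps, chosen away from overloaded parts, is an established technique for sparse completion and avoidance problems; see \cite{Bartlett,CMPsparse,CMPcubes}. Coloring two parallel layers alike, as in Lemma \ref{paint}, is used in \cite{CMP,CPF}. Dealing with the crowded parts first goes back to \cite{Haggkvist}.

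Our precolorings need not be sparse at any vertex or in any color, and the corrections may themselves pile up at a vertex. We do not try to prevent this. Instead we show that each correction costs at most an absolute constant, whatever has happened before, provided that only $O(m)$ edges have been changed so far.

In the next two lemmas $\Gamma$, $\sigma$, $\delta$ and $\epsilon=\delta/1000$ are as in Section 2.

\begin{lemma}\label{fix}
Let $D$ be a constant and let $m$ be large in terms of $\delta$ and $D$. Let $f$ be a coloring that differs from $\sigma$ on at most $Dm$ edges, and let $F$ be a set of at most $Dm$ edges. Suppose that every vertex $v$ that is incident with an edge outside $F$ satisfies the following:
\begin{itemize}
\item[(a)] $v$ is incident with at most $\epsilon m$ edges of $F$;
\item[(b)] for any two colors, at least $\delta m/2$ neighbors of $v$ are incident with no edge of $F$ that has one of these colors.
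\end{itemize}
Let $xy\notin F$, and let $\alpha$ be a color that appears on no edge of $F$ at $x$ or $y$. Then by recoloring at most $20000$ edges, none of them in $F$, we can obtain a coloring in which $xy$ has color $\alpha$.
\end{lemma}

\begin{proof}
Let $\beta=f(xy)$; we may assume that $\beta\neq\alpha$. We use Section 2, with $2D$ in place of $D$, taking $R$ to consist of $F$ and the edges on which $f$ and $\sigma$ differ. Call an edge {\em loose} if it is not in $F$ and has good ends.

We shall apply Lemma \ref{close} five times. Each time, $Q$ has no edge in $F$ and the edges $e_p,e_q$ are loose. The set $M$ consists of $R$, the edges changed so far, and a few edges that we wish to {\em keep}. Thus no edge of $F$ is ever changed, and every changed edge outside $Q$ is loose. This has the following consequence.
\begin{itemize}
\item[$(*)$] If the $\kappa$-edge at some vertex is loose and $\kappa$ does not appear on $Q$, then the $\kappa$-edge at that vertex is loose after the application as well.
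\end{itemize}

We perform two rounds, first with $u=x$ and then with $u=y$. The aim of a round is to move color $\alpha$ to an edge $uu'\notin F$ such that the $\beta$-edge at $u'$ is loose. We denote the two resulting vertices $u'$ by $x'$ and $y'$. In the first round we put $W=\{x,y\}$ and keep $xy$. In the second we put $W=\{x,y,x'\}$ and keep $xy$ and $xx'$.

Let $uv$ be the current $\alpha$-edge at $u$. It is not in $F$, so (a) and (b) hold for $u$ and $v$. Also $v\notin W$. Choose a neighbor $u'$ of $u$ such that, with $\gamma$ denoting the color of $uu'$,
\begin{itemize}
\item[(1)] $u'\notin W\cup\{v\}$ and $uu'\notin F$;
\item[(2)] the $\alpha$-edge and the $\beta$-edge at $u'$ are loose;
\item[(3)] the $\gamma$-edge $vw$ at $v$ is not in $F$, and $w$ is good.
\end{itemize}
Next choose a neighbor $v'$ of $v$ such that, with $\gamma'$ denoting the color of $vv'$,
\begin{itemize}
\item[(4)] $v'\notin W\cup\{u',w\}$, $vv'\notin F$ and $\gamma'\neq\beta$;
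\item[(5)] the $\alpha$-edge and the $\gamma$-edge at $v'$ are loose;
\item[(6)] the $\gamma'$-edge at $w$ is loose.
\end{itemize}
There are $O(1)$ bad vertices, and hence $O(1)$ edges of any given color with a bad end. Note also that (a) holds for $w$, by (3). Therefore (a) and (b) leave at least $\delta m/2-2\epsilon m-O(1)>0$ possibilities for each of $u'$ and $v'$. The colors $\alpha,\beta,\gamma,\gamma'$ are distinct.

By (5) and (6), Lemma \ref{close} applies to the path $wvv'$. In this application we also keep $uv$ and $uu'$. Afterwards the path $u'uvv'$ is colored $\gamma,\alpha,\gamma$, and by $(*)$ the $\alpha$-edges at its ends are still loose. We apply Lemma \ref{close} to this path. By (1) and (4), in neither application is a kept edge equal to $e_p$, $e_q$ or an edge of $Q$, so the kept edges retain their colors. Now $uu'$ has color $\alpha$, and the round is complete.

After both rounds the path $x'xyy'$ is colored $\alpha,\beta,\alpha$. Color $\beta$ appeared on none of the four paths used so far. So by (2) and $(*)$, the $\beta$-edges at $x'$ and $y'$ are loose. A fifth application of Lemma \ref{close}, to $x'xyy'$, gives $xy$ color $\alpha$. At most $5\cdot3005\leq20000$ edges have been changed.
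\end{proof}

For a set $U$ of vertices, let $E(U)$ be the set of edges incident with $U$.

\begin{lemma}\label{stars}
Let $K$ be a positive integer and let $m$ be large in terms of $\delta$ and $K$. If $|U|\leq K$ and $\psi$ is a precoloring of $E(U)$, then $\psi$ extends to a coloring that differs from $\sigma$ on at most $3\cdot10^5Km$ edges.
\end{lemma}

\begin{proof}
We start with $f=\sigma$ and treat the vertices of $U$ one at a time. The total number of changes will never exceed $3\cdot10^5Km$, so Lemma \ref{fix} can be used throughout with $D=10^6K$.

Suppose that $f$ agrees with $\psi$ on $E(U_0)$, where $U_0\subset U$, and let $u\in U\setminus U_0$. Let $X$ be the set of edges at $u$ that are not in $E(U_0)$. Then $|X|\geq m-K$, and $f$ and $\psi$ use the same set of colors on $X$. Call a color {\em forbidden} for $up\in X$ if it appears on an edge of $E(U_0)$ at $p$. Each edge of $X$ has at most $K$ forbidden colors, and each color is forbidden for at most $K$ edges. Neither $f$ nor $\psi$ gives an edge a forbidden color.

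An exchange of the colors of two edges of $X$ is {\em legal} if neither edge receives a forbidden color. We claim that a legal exchange can be carried out with at most $10^5$ changes, none of which affects any other edge of $F=E(U_0\cup\{u\})$.

Let the two edges be $up$ and $uq$, with colors $\alpha$ and $\beta$, respectively. At most $4K$ vertices are incident with an edge of $F$ colored $\alpha$ or $\beta$, and they include $p$, $q$, $u$ and all of $U_0$. Choose a color $c$ such that none of $p^c,u^c,q^c$ is among these vertices. Then $p\,p^c\,u^c\,q^c\,q$ is a path with no edge in $F$. We give its edges the colors $\beta,\alpha,\beta,\alpha$ by four applications of Lemma \ref{fix}, adding each edge to $F$ once it has been treated. Conditions (a) and (b) hold, since each vertex outside $U_0\cup\{u\}$, and each color, occurs on at most $K+4$ edges of $F$. The condition on the new color holds by legality and the choice of $c$. A swap on the resulting $6$-cycle through $u$ proves the claim.

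It remains to turn $f$ into $\psi$ on $X$ by at most $3m$ legal exchanges. Define a permutation $\pi$ of $X$ by $f(e)=\psi(\pi(e))$. Any given edge can be legally exchanged with all but at most $2K$ of the others. Hence a cycle of $\pi$ of length more than $2K+1$ can be split in two by a legal exchange. After at most $m$ such exchanges, all cycles have length at most $2K+1$.

Let $(e_1,\dots,e_l)$ be a remaining cycle with $l\geq2$, so that $f(e_i)=\psi(e_{i+1})$ with indices modulo $l$. Choose $e_0\in X$ outside this cycle such that $f(e_0)$ is not forbidden for $e_1$ and none of $f(e_1),\dots,f(e_l)$ is forbidden for $e_0$. This excludes only a bounded number of edges. Exchange the color of $e_0$ successively with those of $e_1,e_2,\dots,e_l,e_1$. These $l+1$ exchanges are legal. They give every $e_i$ its color under $\psi$ and restore the color of $e_0$. All remaining cycles together need at most $2m$ exchanges.
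\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Necessity is clear. For sufficiency, let $\varphi$ be a precoloring of a set $P$ of at most $Cm$ edges, and put $K=\lceil(6C/\epsilon)^2\rceil$. Call a layer {\em crowded} if it meets more than $\epsilon m/2$ edges of $P$. At most $6C/\epsilon$ layers are crowded, so the set $U$ of vertices that lie in two crowded layers has size at most $K$. By assumption, $\varphi$ extends to a precoloring $\psi$ of $P\cup E(U)$.

Lemma \ref{stars} gives a coloring that agrees with $\psi$ on $E(U)$. We now give the edges of $P\setminus E(U)$ their colors under $\psi$, one at a time, using Lemma \ref{fix}. The set $F$ consists of $E(U)$ and the edges of $P$ already treated. The total number of changes stays below $(3\cdot10^5K+20000C)m+1$, so we may take $D=10^6(K+C)$ in every step.

Let us verify the remaining hypotheses. The condition on the new color holds because $\psi$ is proper. A vertex $v$ incident with an edge outside $F$ is not in $U$, so it lies in a layer that is not crowded. Hence it is incident with at most $\epsilon m/2+K\leq\epsilon m$ edges of $F$, which is (a). It has at least $\delta m$ neighbors in that layer. At most $\epsilon m$ of them are incident with an edge of $P$, and at most $4K$ are incident with an edge of $E(U)$ that has one of two given colors. This gives (b). The final coloring extends $\varphi$.
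\end{proof}

To deduce the other theorems we have to extend precolorings at bounded sets of vertices. Consider a precoloring of any $m$-regular graph. For a vertex $v$, let $B_v$ be the following bipartite graph. One side consists of the uncolored edges at $v$, and the other of the colors missing at $v$. An edge $vw$ is adjacent to a color if that color is also missing at $w$. The two sides have the same size $s_v$, and the precoloring is extendable at $v$ if and only if $B_v$ has a perfect matching.

A nonadjacent pair from opposite sides of $B_v$ is called a {\em gap}. Given a positive integer $K$, we put $L=3K+20$. We call $v$ {\em safe} if either $s_v=0$, or $B_v$ has minimum degree at least $L$ and at most $4s_v$ gaps.

\begin{lemma}\label{safe}
If all vertices are safe, then the precoloring is extendable at every set $U$ of at most $K$ vertices.
\end{lemma}

\begin{proof}
Since $L>2K$, the uncolored edges with both ends in $U$ can be colored greedily. We then complete the coloring at the vertices of $U$ one by one.

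Consider the turn of a vertex $v$ that still has uncolored edges. Its current bipartite graph $B'$ arises from $B_v$ by deleting at most $K$ vertices from each side, and then at most $K$ further edges at each vertex. Indeed, each earlier vertex of $U$ has introduced at most one color at any given vertex outside $U$, and it has introduced any given color at no more than one such vertex. So $B'$ has sides of size $s'\geq s_v-K\geq s_v/2$ and minimum degree at least $L-2K$.

Suppose that $B'$ has no perfect matching. By Hall's theorem there are nonempty sets $X$ and $Y$ on opposite sides, with no edge between them, such that $|X|+|Y|=s'+1$. The degree bound gives $|X|,|Y|>L-2K$. We may assume that $|Y|\geq|X|$, so that $|Y|\geq s_v/4$. In $B_v$, each element of $Y$ forms a gap with at least $|X|-K>20$ elements of $X$. Thus $B_v$ has more than $5s_v$ gaps, a contradiction.
\end{proof}

In the remaining proofs, $K$ is given by Theorem \ref{local} with $\delta=1/3$ and $C=2$. By that theorem and Lemma \ref{safe}, it is enough to color some further edges so that all vertices become safe. We call a pair $(v,\alpha)$ {\em critical} if $\alpha$ is missing at $v$ and has degree less than $2L$ in $B_v$.

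\begin{proof}[Proof of Theorem \ref{bip}]
We can write $\Gamma=G\cp H$ with both degrees at least $m/3$. If some $n_i\geq m/3$, let $G$ be that factor. Otherwise add factors to $G$ until its degree first reaches $m/3$. Note also that $\Gamma$ is bipartite, and that two distinct vertices have at most $\max\{2,n_1,\dots,n_d\}\leq m/2$ common neighbors.

Put $c_0=5L$, and consider a precoloring of at most $3m/2-5L$ edges that is extendable at every single vertex.

\medskip
\noindent{\bf Case 1.} {\em Some vertex $v$ is incident with at least $m/2-3L$ precolored edges.}

Extend the precoloring at $v$, so that $s_v=0$. Let $u\neq v$, and let $t$ be the number of colored edges incident with neither $u$ nor $v$. At most $m-2L$ colored edges are not incident with $v$. Hence $(m-s_u)+t\leq m-2L+1$, that is, $t\leq s_u-2L+1$. Each of the $t$ edges causes at most one gap in $B_u$, since $\Gamma$ has no triangles. The gaps caused by edges at $v$ form a matching, since $uv$ is colored if it is an edge. So $B_u$ has minimum degree at least $s_u-t-1\geq L$ and at most $2s_u$ gaps. Thus all vertices are safe.

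\medskip
\noindent{\bf Case 2.} {\em Every vertex is incident with fewer than $m/2-3L$ precolored edges.}

Let $(v,\alpha)$ be critical. Call a precolored edge a {\em blocker} of $(v,\alpha)$ if it is incident with $v$, or if it has color $\alpha$ and is incident with a neighbor of $v$. Each blocker prevents the use of $\alpha$ on just one edge at $v$, so there are more than $m-2L$ blockers. Two distinct critical pairs $(v,\alpha)$ and $(v',\alpha')$ therefore have more than
$$2(m-2L)-(3m/2-5L)=m/2+L$$
blockers in common. On the other hand:
\begin{itemize}
\item if $v=v'$, then all common blockers are incident with $v$, so there are fewer than $m/2$;
\item if $v\neq v'$ and $\alpha\neq\alpha'$, then the only possible common blockers are $vv'$, an edge of color $\alpha'$ at $v$, and an edge of color $\alpha$ at $v'$;
\item if $\alpha=\alpha'$ and $v,v'$ lie in the same part of the bipartition, then every common blocker is an edge of color $\alpha$ at a common neighbor, so there are at most $m/2$.
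\end{itemize}
Hence there are at most two critical pairs. If there are two, they have the form $(v,\alpha)$ and $(v',\alpha)$ with $v$ and $v'$ in different parts.

For each critical pair $(v,\alpha)$, color $\alpha$ can be put on some edge $vw$, because the precoloring is extendable at $v$. If there is just one critical pair, we color such an edge. If there are two and $vv'$ is an uncolored edge, we give $vv'$ color $\alpha$. If there are two and $vv'$ is not an uncolored edge, then the corresponding edges $vw$ and $v'w'$ are disjoint, since $\Gamma$ is bipartite, and we give both of them color $\alpha$.

These at most two disjoint new edges lower each degree in each $B_u$ by at most $2$. Before they were colored, every uncolored edge at $u$ had degree more than $6L$ in $B_u$. So every $B_u$ now has minimum degree at least $2L-2\geq L$. Moreover $s_u>m/2$, and $B_u$ has at most $3m/2$ gaps. Thus all vertices are safe.
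\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The case $d=1$ is Evans' conjecture, proved in \cite{Smetaniuk,AH1}. Let $d\geq2$, let $m=nd$ be large, and let at most $m-1$ edges be precolored. For any vertex $v$, exactly $m-s_v$ of these edges are incident with $v$, and each of the others causes at most one gap in $B_v$. So $B_v$ has at most $s_v-1$ gaps. Since $K_{s_v,s_v}$ decomposes into $s_v$ perfect matchings, one of these is contained in $B_v$. The precoloring is therefore extendable at every single vertex, and Theorem \ref{bip} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ham}]
Here $m=d(2n-1)$. The neighborhood of a vertex $v$ consists of $d$ cliques of size $2n-1$, with no edges between them.

To see that the bound is sharp, give color $m$ to a matching of size $n-1$ in each of these cliques. Give the colors $1,\dots,d$ to the edges from $v$ to the $d$ unmatched neighbors. For $n\geq2$ this precoloring of $nd$ edges leaves no place for color $m$ at $v$. For $n=1$ we have $K_2=K_{1,1}$, and both assertions follow from Theorem \ref{main} and the example after Conjecture \ref{conj}.

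So let $n\geq2$, and let at most $nd-1$ edges be precolored. Note that $nd\leq2m/3$, and that $(K_{2n})^d$ is the product of $(K_{2n})^{\lfloor d/2\rfloor}$ and $(K_{2n})^{\lceil d/2\rceil}$, both of degree at least $m/3$.

If $\alpha$ is missing at $v$, say that a neighbor $w$ of $v$ is {\em blocked} for $(v,\alpha)$ by a precolored edge if this edge is $vw$, or if it has color $\alpha$ and is incident with $w$. An edge blocks at most two neighbors, and these lie in the same clique. Blocking all neighbors would thus take $nd$ edges. Hence $\alpha$ can be put on some edge at $v$.

We claim that there is at most one critical pair. Suppose that $(v,\alpha)$ and $(v',\alpha')$ are distinct critical pairs. Counted separately for the two pairs, more than $2m-4L$ neighbors are blocked. Each precolored edge contributes at most $2$ to this count, with the following exceptions. If $\alpha\neq\alpha'$, then an edge of color $\alpha'$ at $v$ and an edge of color $\alpha$ at $v'$ may each contribute $3$. If $\alpha=\alpha'$, then there may be one extra contribution for each of the at most $2n-2$ common neighbors of $v$ and $v'$. It follows that
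$$2d(2n-1)-4L<2nd+2n,$$
and so $(d-1)(n-1)\leq2L$. This is false for large $nd$, because $(d-1)(n-1)\geq nd/4$.

If there is a critical pair $(v,\alpha)$, we put $\alpha$ on an edge at $v$. After this at most $2m/3$ edges are colored, so $s_u\geq m/3$ for every vertex $u$. In $B_u$, every color has degree at least $2L-2$, every uncolored edge has degree at least $m/3$, and there are at most $4m/3\leq4s_u$ gaps. Thus all vertices are safe, and the precoloring is extendable.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH1}
L.~D. Andersen, A.~J.~W. Hilton, Thank Evans!, {\em Proc. London Math. Soc.} 47 (1983), 507--522.

\bibitem{AH2}
L.~D. Andersen, A.~J.~W. Hilton, Symmetric Latin square and complete graph analogues of the Evans conjecture, {\em J. Combin. Des.} 2 (1994), 197--252.

\bibitem{BG}
P. B\"arnkopf, E. Gy\H{o}ri, Extending partial edge-colorings of bounded size in Cartesian products of graphs, preprint.

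\bibitem{Bartlett}
P. Bartlett, Completions of $\epsilon$-dense partial Latin squares, {\em J. Combin. Des.} 21 (2013), 447--463.

\bibitem{CGP}
C.~J. Casselgren, J.~B. Granholm, F.~B. Petros, Extending partial edge colorings of iterated cartesian products of cycles and paths, arXiv:2303.05551.

\bibitem{CMP}
C.~J. Casselgren, K. Markstr\"om, L.~A. Pham, Edge precoloring extension of hypercubes, {\em J. Graph Theory} 95 (2020), 410--444; arXiv:1711.01066.

\bibitem{CMPcubes}
C.~J. Casselgren, K. Markstr\"om, L.~A. Pham, Latin cubes with forbidden entries, arXiv preprint, 2018.

\bibitem{CMPsparse}
C.~J. Casselgren, K. Markstr\"om, L.~A. Pham, Restricted extension of sparse partial edge colorings of hypercubes, arXiv:1711.01073.

\bibitem{CPF}
C.~J. Casselgren, F.~B. Petros, S.~A. Fufa, Extending partial edge colorings of cartesian products of graphs, arXiv:2303.05507.

\bibitem{Evans}
T. Evans, Embedding incomplete Latin squares, {\em Amer. Math. Monthly} 67 (1960), 958--961.

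\bibitem{Haggkvist}
R. H\"aggkvist, A solution of the Evans conjecture for Latin squares of large size, in {\em Combinatorics}, Colloq. Math. Soc. J\'anos Bolyai 18, North-Holland, 1978, 495--513.

\bibitem{Smetaniuk}
B. Smetaniuk, A new construction on Latin squares I. A proof of the Evans conjecture, {\em Ars Combin.} 11 (1981), 155--172.

\end{thebibliography}

\end{document}
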